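\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{S}}
\newcommand{\Alt}{\operatorname{A}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\edr}{\operatorname{ed}^{\rm rad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\begin{document}

\title{Klein's resolvent problem with radicals in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many parameters can be removed from the general polynomial of degree $n$ by a Tschirnhaus transformation whose coefficients may involve radicals? The classical methods require $n$ to be at least exponentially large in the number of parameters removed. We show that in every prime characteristic more than $\sqrt n$ parameters can be removed. We also show that in characteristic $2$ at least $\lfloor (n-1)/2\rfloor$ parameters always remain. The two bounds agree for $5\leqslant n\leqslant 8$. As a consequence, $\ed_k(\Sym_n)\geqslant\lfloor (n-1)/2\rfloor$ for every field $k$ of characteristic $2$, where the earlier lower bounds were of size $n/3$.
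\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. Let $K_n=k(a_1,\ldots,a_n)$ be a rational function field, and let $L_n$ be obtained from $K_n$ by adjoining a root of $x^n+a_1x^{n-1}+\ldots+a_n$. Klein's resolvent problem asks how few parameters are needed to define $L_n/K_n$. When no auxiliary irrationalities are allowed, the answer is the essential dimension $\ed_k(\Sym_n)$. The classical reductions of Tschirnhaus, Bring and Klein do allow auxiliary radicals. We therefore also consider
\[
\edr_k(\Sym_n)=\min_K\ \ed_k(L_n\otimes_{K_n}K/K),
\]
where $K$ runs over the radical extensions of $K_n$. The definitions are recalled in Section~\ref{sect.prelim}. Clearly $\edr_k(\Sym_n)\leqslant\ed_k(\Sym_n)$.

Buhler and Reichstein~\cite{br} proved that $\lfloor n/2\rfloor\leqslant\ed_k(\Sym_n)\leqslant n-3$ for $n\geqslant5$. Their lower bound needs the characteristic to be different from $2$. In characteristic $2$ the published lower bounds are of size $n/3$; see \cite{kang} and \cite[Section 4]{rsh}. Edens and Reichstein~\cite{er} discovered that in each odd characteristic $\ed_k(\Sym_n)\leqslant n-4$ for infinitely many $n$.

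With auxiliary irrationalities, any fixed number of parameters can be removed once $n$ is large. This goes back to Hamilton~\cite{hamilton}. Brauer's diagonalization method~\cite{brauer} achieves it with radicals alone, but the known bounds on $n$ grow at least exponentially in the number of parameters removed; cf.~\cite{wooley}. Recently Reichstein and Scavia~\cite{rs} proved over $\mathbb C$ that the resolvent degree of the general polynomial is at most $n-2-\lfloor\sqrt{n-2}\rfloor$. Their auxiliary irrationalities are algebraic functions of up to that many variables. Our main result is that in prime characteristic radicals suffice for a bound of the same strength.

\begin{theorem}\label{thm.main}
Let $k$ be a field of characteristic $p>0$ and let $n\geqslant5$. Put $\epsilon=1$ if $p$ is odd and $\epsilon=2$ if $p=2$.

\smallskip
(a) $\edr_k(\Sym_n)\leqslant n-2-\lfloor\sqrt{n-1-\epsilon}\rfloor$.

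\smallskip
(b) If $\epsilon p$ divides $n$, then $\edr_k(\Sym_n)\leqslant n-3-\lfloor\sqrt{n-2-\epsilon}\rfloor$.
\end{theorem}

In the other direction, a positive proportion of the parameters can never be removed.

\begin{theorem}\label{thm.lower}
Let $k$ be a field of characteristic $p>0$ and let $n\geqslant5$.

\smallskip
(a) If $p=2$, then $\ed_k(\Sym_n)\geqslant\edr_k(\Sym_n)\geqslant\lfloor (n-1)/2\rfloor$.

\smallskip
(b) If $p=2$, then $\ed_k(\Sym_{n+2})\geqslant\ed_k(\Sym_n)+1$.

\smallskip
(c) $\edr_k(\Sym_n)\geqslant\lfloor (n-2)/3\rfloor$ if $p=3$, and $\edr_k(\Sym_n)\geqslant\lfloor n/p\rfloor$ if $p\geqslant5$.
\end{theorem}

\begin{corollary}\label{cor.small}
In characteristic $2$,
\[
\edr_k(\Sym_5)=\edr_k(\Sym_6)=2\qquad\text{and}\qquad\edr_k(\Sym_7)=\edr_k(\Sym_8)=3 .
\]
\end{corollary}

\begin{remark}
(a) These results fall short of determining $\ed_k(\Sym_n)$. The proof of Theorem~\ref{thm.main} uses radicals in an essential way, so it gives no upper bound on $\ed_k(\Sym_n)$ itself. Nothing is claimed in characteristic $0$.

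\smallskip
(b) Whether the lower bounds of~\cite{br} persist in characteristic $2$ was left open in \cite[Section 4]{rsh}. Theorem~\ref{thm.lower}(a) recovers the bound $\lfloor n/2\rfloor$ for odd $n$, and misses it by one for even $n$.

\smallskip
(c) The idea behind Theorem~\ref{thm.main} is to impose $\Tr(\alpha^{1+q^j})=0$, with $q$ a power of $p$, in place of the classical conditions $\Tr(\alpha^j)=0$. These equations have very large degree, but they polarize like quadratic forms. They are $q$-bic forms in the sense of Cheng~\cite{cheng}, and equations of this shape describe Deligne--Lusztig varieties of classical groups; cf.~\cite{lusztig}. Edens and Reichstein~\cite{er2} used classical groups over finite fields to lower the resolvent degree for small $n$ and $p$. Our induction is modelled on Leep's argument for systems of quadratic forms~\cite{leep}. The use of the affine group in part (b) is taken from~\cite{er}. The proof of Theorem~\ref{thm.lower} adapts the valuation argument of~\cite{br} to wild ramification.
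\end{remark}

Section~\ref{sect.prelim} contains the background on essential dimension and valuations. In Section~\ref{sect.Xr} we introduce a subvariety $X_r$ of $\mathbb A^n$ and bound the number of parameters of an equation whose roots lie on it. In Section~\ref{sect.reduction} we move the roots of the general polynomial onto $X_r$ by extracting radicals. Theorem~\ref{thm.main} is deduced in Section~\ref{sect.conclusion}. Theorem~\ref{thm.lower} and Corollary~\ref{cor.small} are proved in Section~\ref{sect.lower}.

\section{Preliminaries on essential dimension}\label{sect.prelim}

From now on $k$ has characteristic $p>0$, and all fields contain $k$. An \'etale $K$-algebra $E$ \emph{descends} to a subfield $K_0\subset K$ if $E\simeq E_0\otimes_{K_0}K$ for some \'etale $K_0$-algebra $E_0$. The least value of $\trdeg_kK_0$ is the essential dimension $\ed_k(E/K)$. One has $\ed_k(\Sym_n)=\ed_k(L_n/K_n)$; see~\cite{br}. We identify the splitting field of $L_n/K_n$ with $M_n=k(x_1,\ldots,x_n)$, on which $\Sym_n$ acts by permuting the variables.

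The following description of essential dimension is standard.

\begin{lemma}\label{lem.faithful}
Let $E/K$ be a finite separable field extension with splitting field $M$ and Galois group $G$. Then $\ed_k(E/K)$ is the least value of $\trdeg_kN$, where $N$ runs over the $G$-stable subfields of $M$ on which $G$ acts faithfully.
\end{lemma}

\begin{proof}
Write $E=M^H$. For $N$ as in the statement we have $M=N\otimes_{N^G}K$. Hence $E=N^H\otimes_{N^G}K$ descends to $N^G$. Conversely, suppose $E=E_0\otimes_{K_0}K$. The splitting field of $E_0/K_0$ inside $M$ is algebraic over $K_0$ and $G$-stable. The action of $G$ on it is faithful, because together with $K$ it generates $M$.
\end{proof}

An extension $K/F$ is \emph{radical} if it is obtained by adjoining finitely many elements in succession, each having a positive power in the preceding field. Roots of unity and $p$th roots are allowed. Let $F^{\rm rad}$ be the union of the radical extensions of $F$ in an algebraic closure. This field is closed under the extraction of all roots; in particular, it is perfect. Every finite subset of $F^{\rm rad}$ lies in a radical extension of $F$.

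Let $n\geqslant5$ and $K_n\subset K\subset K_n^{\rm rad}$. Radical extensions have solvable automorphism groups after passing to the normal closure. Hence the Galois group of $M_nK/K$ contains $\Alt_n$, and $L_n\otimes_{K_n}K$ is a field.

We need three facts about valuations; see \cite[Chapters 3 and 5]{ep}. A bar denotes the residue field.

\begin{proposition}\label{prop.val}
Let $v$ be a valuation on a field $F$ which is trivial on $k$.

\smallskip
(a) Let $F'/F$ be finite and normal, and let $\Delta=\Aut(F'/F)$. Then $\Delta$ permutes the extensions of $v$ to $F'$ transitively. For each extension $v'$, the residue extension $\overline{F'}/\overline F$ is finite and normal, and the stabilizer of $v'$ in $\Delta$ maps onto $\Aut(\overline{F'}/\overline F)$.

\smallskip
(b) Let $H$ be a finite group of $k$-automorphisms of $F$ preserving $v$. The kernel of the action of $H$ on $\overline F$ has a normal $p$-subgroup whose quotient is abelian of order prime to $p$.

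\smallskip
(c) If $v$ is non-trivial and $\trdeg_kF<\infty$, then $\trdeg_k\overline F\leqslant\trdeg_kF-1$.
\end{proposition}

\section{Preliminaries on the variety $X_r$}\label{sect.Xr}

Fix a power $q>1$ of $p$; the reader may take $q=p$. Let $s_1$ and $s_2$ be the first two elementary symmetric polynomials in $x_1,\ldots,x_n$. Put
\[
\varphi_0=s_2\qquad\text{and}\qquad\varphi_j=x_1^{1+q^j}+\ldots+x_n^{1+q^j}\quad(j\geqslant1).
\]
For every $j\geqslant0$ the form $\varphi_j$ has degree $1+q^j$. For $r\geqslant1$ let $X_r\subset\mathbb A^n$ be defined by
\[
s_1=\varphi_0=\varphi_1=\ldots=\varphi_{r-1}=0 .
\]
Thus $X_1$ is the quadric $X_{1,2}$ of~\cite{er}. Let $B$ be the group of substitutions $x_i\mapsto\lambda x_i+\mu$ $(i=1,\ldots,n)$ with $\lambda\neq0$. It is connected and $2$-dimensional.

\begin{lemma}\label{lem.diagonal}
If $\epsilon p$ divides $n$, then $X_r$ is $B$-invariant. Otherwise the origin is the only point of $X_r$ with equal coordinates.
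\end{lemma}

\begin{proof}
Note that $\epsilon p$ divides $n$ if and only if $n$ and $\binom n2$ both vanish in $k$. Write $e=(1,\ldots,1)$. For $j\geqslant1$,
\begin{align*}
s_1(x+\mu e)&=s_1(x)+n\mu,\\
s_2(x+\mu e)&=s_2(x)+(n-1)\mu s_1(x)+\tbinom n2\mu^2,\\
\varphi_j(x+\mu e)&=\varphi_j(x)+\mu^{q^j}s_1(x)+\mu s_1(x)^{q^j}+n\mu^{1+q^j}.
\end{align*}
Since $X_r$ is a cone, both assertions follow.
\end{proof}

Let $E/K$ be a separable field extension of degree $n$, and let $\alpha\in E$. We write $\alpha_1,\ldots,\alpha_n$ for the images of $\alpha$ under the $n$ embeddings of $E$ into its splitting field. Symmetric polynomials are evaluated at $\alpha$ by evaluating them at $(\alpha_1,\ldots,\alpha_n)$. Thus $s_1(\alpha)=\Tr(\alpha)$, and $\varphi_j(\alpha)=\Tr(\alpha^{1+q^j})$ for $j\geqslant1$.

\begin{proposition}\label{prop.dimension}
Assume that $n\geqslant\max(5,3r)$, that $K$ contains $\mathbb F_q$, and that the Galois group $G$ of $E/K$ contains $\Alt_n$. Suppose $\alpha\in E\setminus K$ and $a=(\alpha_1,\ldots,\alpha_n)$ lies on $X_r$. Then
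\[
\ed_k(E/K)\leqslant n-2-r .
\]
If $\epsilon p$ divides $n$, then $\ed_k(E/K)\leqslant n-3-r$.
\end{proposition}

\begin{proof}
The group $G$ is primitive, so $\alpha$ generates $E$. Hence the $\alpha_i$ are distinct and non-zero.

We first show that the Jacobian matrix of the $r+1$ equations of $X_r$ has rank $r+1$ at $a$. Up to sign its rows are
\[
(1,\ldots,1)\qquad\text{and}\qquad(\alpha_1^{q^j},\ldots,\alpha_n^{q^j}),\quad 0\leqslant j\leqslant r-1 .
\]
Suppose they are linearly dependent. Then some non-zero polynomial $\sum_{j<r}c_jT^{q^j}$ takes the same value at every $\alpha_i$, so it vanishes at all the differences $\alpha_i-\alpha_l$. These differences therefore span an $\mathbb F_q$-vector space $U$ of dimension at most $r-1$.

The group $\Alt_n$ acts $\mathbb F_q$-linearly on $U$. The action is non-trivial, because $(2,3,4)$ moves $\alpha_1-\alpha_2$, and hence it is faithful. Now $\Alt_n$ contains $(\mathbb Z/3)^{\lfloor n/3\rfloor}$ and $(\mathbb Z/2)^{\lfloor n/2\rfloor-1}$. Both have rank at least $\lfloor n/3\rfloor$, and at least one of them has order prime to $p$. Diagonalizing that subgroup over $\overline{\mathbb F}_q$, we obtain $\dim U\geqslant\lfloor n/3\rfloor\geqslant r$. This is a contradiction.

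Consequently $a$ lies on an irreducible component $Y$ of $(X_r)_{\overline k}$ of dimension $n-r-1$. Since $Y$ is a cone, the field $N=k(\alpha_i/\alpha_l)_{i,l}$ has transcendence degree at most $n-r-2$. Consider also its subfield
\[
N'=k\Big(\frac{\alpha_i-\alpha_l}{\alpha_i-\alpha_m}\ \Big|\ i,l,m\text{ distinct}\Big).
\]
Both $N$ and $N'$ are $G$-stable. The cycle $(2,4,5)$ moves $(\alpha_1-\alpha_2)/(\alpha_1-\alpha_3)$, and every non-trivial normal subgroup of $G$ contains $\Alt_n$. So $G$ acts faithfully on both fields. Lemma~\ref{lem.faithful}, applied to $N$, gives the first inequality.

If $\epsilon p$ divides $n$, then the connected group $B$ preserves $Y$, by Lemma~\ref{lem.diagonal}. It acts with $2$-dimensional orbits on the open subset of $Y$ where the coordinates are distinct. The functions $(x_i-x_l)/(x_i-x_m)$ are constant on these orbits. Hence $\trdeg_kN'\leqslant\dim Y-2=n-r-3$, and Lemma~\ref{lem.faithful} gives the second inequality.
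\end{proof}

\section{Reduction to $X_r$}\label{sect.reduction}

In this section $K$ is a field in which every element has an $m$th root for every $m\geqslant1$. Let $E/K$ be a separable field extension of degree $n$, and let $E^0$ be the kernel of $\Tr\colon E\to K$. Our goal is the following.

\begin{proposition}\label{prop.isotropic}
Let $r\geqslant1$. Every $K$-subspace $W\subset E^0$ of dimension at least $r^2+\epsilon$ contains a non-zero common zero of $\varphi_0,\ldots,\varphi_{r-1}$.
\end{proposition}

Call $v,w\in E^0$ \emph{$j$-orthogonal} if $\Tr(wv^{q^j})=\Tr(vw^{q^j})=0$.

\begin{lemma}\label{lem.orthogonal}
Let $v\in E^0$ and $j\geqslant0$.

\smallskip
(a) The elements $j$-orthogonal to $v$ form a $K$-subspace of $E^0$. Its codimension is at most $2$, and at most $1$ if $j=0$.

\smallskip
(b) If $w$ is $j$-orthogonal to $v$, then $\varphi_j(w+tv)=\varphi_j(w)+t^{1+q^j}\varphi_j(v)$ for all $t\in K$.

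\smallskip
(c) Assume that $j\geqslant1$ or that $p$ is odd. If $v$ is $j$-orthogonal to itself, then $\varphi_j(v)=0$.
\end{lemma}

\begin{proof}
(a) The map $w\mapsto\Tr(wv^{q^j})$ is $K$-linear. Since $K$ is perfect, so is the map $w\mapsto\Tr(vw^{q^j})^{1/q^j}$. For $j=0$ the two maps coincide.

\smallskip
(b) For $j\geqslant1$, expand $(w+tv)(w^{q^j}+t^{q^j}v^{q^j})$ and take the trace. For $j=0$, use the identity
\[
s_2(x+y)=s_2(x)+s_2(y)+\Tr(x)\Tr(y)-\Tr(xy).
\]

(c) For $j\geqslant1$ this is the definition of $\varphi_j$. For $j=0$ we have $2\varphi_0(v)=-\Tr(v^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.isotropic}]
We argue by induction on $r$. Let $r=1$, and choose $0\neq v\in W$. If $\varphi_0(v)=0$, we are done, so assume $\varphi_0(v)\neq0$. The subspace $W'\subset W$ of elements $0$-orthogonal to $v$ has dimension at least $\epsilon$. It contains an element $w\notin Kv$. Indeed, if $p=2$, then $\dim W'\geqslant2$, and if $p$ is odd, then $v\notin W'$ by Lemma~\ref{lem.orthogonal}(c). Choose $t\in K$ with $t^2=-\varphi_0(w)/\varphi_0(v)$. By Lemma~\ref{lem.orthogonal}(b), $w+tv$ is a non-zero zero of $\varphi_0$.

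Now assume the proposition for some $r\geqslant1$, and let $\dim W\geqslant(r+1)^2+\epsilon$. Choose a non-zero common zero $v\in W$ of $\varphi_0,\ldots,\varphi_{r-1}$. We may assume $\varphi_r(v)\neq0$. Let $W'$ consist of the elements of $W$ that are $j$-orthogonal to $v$ for every $j=0,\ldots,r$. By Lemma~\ref{lem.orthogonal}(a),
\[
\dim W'\geqslant(r+1)^2+\epsilon-(2r+1)=r^2+\epsilon .
\]
So $W'$ also contains a non-zero common zero $w$ of $\varphi_0,\ldots,\varphi_{r-1}$. Choose $t\in K$ with
\begin{equation}\label{e.radical}
t^{1+q^r}=-\varphi_r(w)/\varphi_r(v).
\end{equation}
By Lemma~\ref{lem.orthogonal}(b), the forms $\varphi_0,\ldots,\varphi_r$ all vanish at $w+tv$. By Lemma~\ref{lem.orthogonal}(c), $v\notin W'$, so $w+tv\neq0$.
\end{proof}

\section{Conclusion of the proof of Theorem~\ref{thm.main}}\label{sect.conclusion}

We apply Proposition~\ref{prop.isotropic} to $K=K_n^{\rm rad}$ and $E=L_n\otimes_{K_n}K$. There are two cases.

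Suppose that $\epsilon p$ does not divide $n$. Take $W=E^0$, which has dimension $n-1$, and take $r=\lfloor\sqrt{n-1-\epsilon}\rfloor$. We obtain a non-zero $\alpha\in E$ whose tuple of conjugates lies on $X_r$. By Lemma~\ref{lem.diagonal}, $\alpha\notin K$.

Suppose that $\epsilon p$ divides $n$. Then $K\subset E^0$. Take $W$ to be a linear complement to $K$ in $E^0$, which has dimension $n-2$, and take $r=\lfloor\sqrt{n-2-\epsilon}\rfloor$. Again we obtain $\alpha\in E\setminus K$ whose tuple of conjugates lies on $X_r$.

In both cases $r\geqslant1$ and $n\geqslant r^2+2\geqslant3r$. The element $\alpha$ lies in $E'=L_n\otimes_{K_n}K'$ for some radical extension $K'$ of $K_n$ containing $\mathbb F_q$, and the Galois group of $E'/K'$ contains $\Alt_n$. Apply Proposition~\ref{prop.dimension} to $E'/K'$. In the first case it gives part (a). In the second case it gives part (b), which implies part (a), because $\lfloor\sqrt{m-1}\rfloor\geqslant\lfloor\sqrt m\rfloor-1$ for every $m\geqslant1$.\qed

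\begin{remark}
The proof uses only $p$th roots, roots of unity, square roots and the radicals~\eqref{e.radical}. Suppose that $k$ is algebraically closed of characteristic $2$, and choose $q$ congruent to $1$ modulo every odd prime $\ell\leqslant n$. Then $1+q^j$ is prime to $n!$ for all $j\geqslant1$. So the bounds of Theorem~\ref{thm.main} are attained over a radical extension of $K_n$ whose separable degree is prime to the order of $\Sym_n$.
\end{remark}

\section{Proof of Theorem~\ref{thm.lower}}\label{sect.lower}

Put $\Gamma_m=\Sym_m$ if $p=2$, and $\Gamma_m=\Alt_m$ if $p$ is odd. For $m\geqslant p$ this group is generated by elements of order $p$.

An \emph{admissible extension} of $M_m=k(x_1,\ldots,x_m)$ is a finite normal extension $M'/M_m$, together with an action of $\Gamma_m$ on $M'$ extending its action on $M_m$, such that $\Aut(M'/M_m)$ has order prime to $p$ and commutes with $\Gamma_m$. The key step trades $p$ variables for one parameter.

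\begin{lemma}\label{lem.step}
Let $m\geqslant2p$, and let $M'$ be an admissible extension of $M_m$. Let $N\subset M'$ be a $\Gamma_m$-stable subfield on which $\Gamma_m$ acts faithfully. Then there exist an admissible extension $\overline{M'}$ of $M_{m-p}$ and a $\Gamma_{m-p}$-stable subfield $\overline N\subset\overline{M'}$ with the following properties.

\smallskip
(a) $\trdeg_k\overline N\leqslant\trdeg_kN-1$.

\smallskip
(b) The kernel of the action of $\Gamma_{m-p}$ on $\overline N$ is solvable and has a normal Sylow $p$-subgroup.

\smallskip
(c) If $M'=M_m$, then $\overline{M'}=M_{m-p}$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the $p$-cycle $(m-p+1,\ldots,m)$, and let $H=\langle\sigma\rangle\times\Gamma_{m-p}\subset\Gamma_m$. Since $m-p\geqslant p$, the group $H$ is generated by elements of order $p$.

The span of $x_{m-p+1},\ldots,x_m$ has a basis $u_1,\ldots,u_p$ with $\sigma u_1=u_1$ and $\sigma u_i=u_i+u_{i-1}$ for $i>1$. Choose real numbers $c_1>\ldots>c_p>0$, linearly independent over $\mathbb Q$. Let $v$ be the monomial valuation on $M_m=M_{m-p}(u_1,\ldots,u_p)$ which is trivial on $M_{m-p}$ and satisfies $v(u_i)=c_i$. Its residue field is $M_{m-p}$. The image under $\sigma$ of a monomial in the $u_i$ is that monomial plus terms of larger value. Hence $H$ preserves $v$, and $\sigma$ acts trivially on the residue field.

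Let $\Sigma$ be the set of extensions of $v$ to $M'$. The group $\Delta=\Aut(M'/M_m)$ acts transitively on $\Sigma$, so $|\Sigma|$ is prime to $p$. The group $H$ also permutes $\Sigma$, and it commutes with $\Delta$. An element of order $p$ in $H$ has a fixed point in $\Sigma$. Its set of fixed points is $\Delta$-stable, so it is all of $\Sigma$. Thus $H$ fixes every $v'\in\Sigma$.

Choose one such $v'$. Let $\overline{M'}$ and $\overline N$ be the residue fields of $v'$ and of $v'|_N$. By Proposition~\ref{prop.val}(a), $\overline{M'}/M_{m-p}$ is finite and normal, and all its automorphisms are induced by elements of $\Delta$. Hence $\Aut(\overline{M'}/M_{m-p})$ has order prime to $p$ and commutes with $H$. This shows that $\overline{M'}$ is admissible. Property (c) is clear.

The automorphism of $\overline{M'}$ induced by $\sigma$ lies in $\Aut(\overline{M'}/M_{m-p})$ and has order dividing $p$. So it is trivial. If $v'|_N$ were trivial, then $N$ would embed $\sigma$-equivariantly in $\overline{M'}$, contrary to the faithfulness of the action on $N$. Therefore $v'|_N$ is non-trivial, and (a) follows from Proposition~\ref{prop.val}(c). Finally, (b) is Proposition~\ref{prop.val}(b) for the action of $\Gamma_{m-p}$ on $N$.
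\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}]
We begin with (b). By Lemma~\ref{lem.faithful}, $M_{n+2}$ has an $\Sym_{n+2}$-stable subfield $N$, with faithful action, such that $\trdeg_kN=\ed_k(\Sym_{n+2})$. Apply Lemma~\ref{lem.step} with $M'=M_{n+2}$. Since $n\geqslant5$, the group $\Sym_n$ has no non-trivial solvable normal subgroup, so it acts faithfully on $\overline N\subset M_n$. Hence $\ed_k(\Sym_n)\leqslant\ed_k(\Sym_{n+2})-1$.

We turn to (a) and (c). We may assume $n\geqslant p$, since otherwise there is nothing to prove. Replacing $k$ by $\overline k$ cannot increase $\edr_k(\Sym_n)$, so we may also assume that $k$ is algebraically closed.

For $m\geqslant\max(5,p)$, let $b(m)$ be the least value of $\trdeg_kN$, where $N$ is a $\Gamma_m$-stable subfield, with faithful action, of an admissible extension of $M_m$. Since $k$ is algebraically closed, $b(m)\geqslant1$. Lemma~\ref{lem.step} gives
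\begin{equation}\label{e.recursion}
b(m)\geqslant b(m-p)+1\qquad\text{whenever }m-p\geqslant\max(5,p).
\end{equation}
It follows that $b(n)\geqslant\lfloor n/p\rfloor$ for $p\geqslant5$, and that $b(n)\geqslant\lfloor(n-2)/3\rfloor$ for $p=3$.

For $p=2$ the starting values can be improved. Apply Lemma~\ref{lem.step} with $m=5$ or $6$. Neither $\Sym_3$ nor $\Sym_4$ has a normal Sylow $2$-subgroup, so $\Gamma_{m-2}$ acts non-trivially on $\overline N$. Thus $\trdeg_k\overline N\geqslant1$, which shows that $b(5),b(6)\geqslant2$. By~\eqref{e.recursion}, $b(n)\geqslant\lfloor(n-1)/2\rfloor$.

It remains to check that $\edr_k(\Sym_n)\geqslant b(n)$. Let $K/K_n$ be radical, with normal closure $K'$. Since $k$ contains all roots of unity, $K'/K_n$ is a tower of purely inseparable extensions and Kummer extensions of exponent prime to $p$. Hence $\Aut(K'/K_n)$ has order prime to $p$.

Put $F=M_n^{\Gamma_n}$ and $F'=FK'$. The group $\Gamma_n$ has no non-trivial quotient of order prime to $p$, so $M_n\cap F'=F$. As $M_n/F$ is Galois, $M'=M_n\otimes_FF'$ is a field. Let $\Gamma_n$ act on it through the first factor. Then $M'$ is an admissible extension of $M_n$, with $\Aut(M'/M_n)=\Aut(F'/F)$.

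The Galois group of $M_nK/K$ contains the restriction of $\Gamma_n$. By Lemma~\ref{lem.faithful}, $M_nK\subset M'$ therefore has a $\Gamma_n$-stable subfield, with faithful action, of transcendence degree $\ed_k(L_n\otimes_{K_n}K/K)$. So this number is at least $b(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.small}]
The lower bounds are given by Theorem~\ref{thm.lower}(a). The upper bounds for $n=5$ and $7$ are given by Theorem~\ref{thm.main}(a), and the one for $n=8$ by Theorem~\ref{thm.main}(b).

For $n=6$ we omit the equation $\varphi_0=0$. Let $K$ and $E$ be as in Section~\ref{sect.conclusion}. Let $W$ be a complement to $K$ in $E^0$, so that $\dim W=4$, and choose $0\neq v\in W$. If $\varphi_1(v)=0$, put $\alpha=v$. Otherwise choose a non-zero $w\in W$ which is $1$-orthogonal to $v$, and put $\alpha=w+tv$, where $t^{1+q}=-\varphi_1(w)/\varphi_1(v)$. By Lemma~\ref{lem.orthogonal}, in either case $\alpha\in E\setminus K$ and $s_1(\alpha)=\varphi_1(\alpha)=0$.

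The variety $\{s_1=\varphi_1=0\}\subset\mathbb A^6$ is $B$-invariant, by the formulas in the proof of Lemma~\ref{lem.diagonal}. Its Jacobian matrix has rank $2$ at $(\alpha_1,\ldots,\alpha_6)$, because the $\alpha_i$ are distinct. So this point lies on a component of dimension $4$. As in the proof of Proposition~\ref{prop.dimension}, the field $N'$ has transcendence degree at most $2$, and the Galois group acts faithfully on it. Since $\alpha$ is defined over a radical extension of $K_6$, we conclude that $\edr_k(\Sym_6)\leqslant2$.
\end{proof}

\end{document}
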